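\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{\bf Wasserstein Convergence of All Orders for Conditional Empirical Measures with Arbitrary Initial Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the diffusion generated by $\Delta+\nabla V$ on a compact connected Riemannian manifold of diameter $D$, killed at the boundary. Let $\mu_t^\nu$ be its conditional empirical measure for the initial distribution $\nu$, let $\mu_0$ be the limit as $t\to\infty$, and let $\nu_0$ be $\nu$ reweighted by the ground state. We prove that for large $t$
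$$
\W_p(\mu_t^\nu,\mu_0)\asymp\bigg\|\,r\wedge\frac{r^3\nu_0(B(x,r))}{t\,\mu_0(B(x,r))}\bigg\|_{L^p(\mu_0(\rd x)\,1_{(0,D]}(r)\rd r/r)}
$$
for every $\nu$ and every $p\in[1,\infty]$, with constants independent of $\nu$, $t$ and $p$. One coupling attains this order for all $p$. Wang and Wu recently found the order for $p=2$, in terms of a semigroup functional. We also determine the asymptotics with sharp constant, for every $\nu$ when $1<p<\infty$ and $t$ times the above norm is slowly varying, and explicitly for rectifiable $\nu$ under a moment condition.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a $d$-dimensional compact connected Riemannian manifold with smooth nonempty boundary $\partial M$, interior $M^\circ$, distance $\rho$ and diameter $D$. We write $\rho_\partial=\rho(\cdot,\partial M)$, and $B(x,r)$ is the closed ball. For two measures of equal mass, with set of couplings $\mathscr C(\nu_1,\nu_2)$, put
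$$\W_p(\nu_1,\nu_2):=\inf_{\pi\in\mathscr C(\nu_1,\nu_2)}\|\rho\|_{L^p(\pi)},\qquad p\in[1,\infty].$$
Fix $V\in C^2(M)$ such that $\mu=\e^V\rd x$ has mass one. Let $X_t$ be the diffusion with generator $L=\Delta+\nabla V$, killed at the hitting time $\tau$ of $\partial M$, and let $\mathscr P_0$ be the set of probability measures charging $M^\circ$. The conditional empirical measure is
$$\mu_t^\nu:=\mathbb E^\nu\Big(\frac1t\int_0^t\delta_{X_s}\rd s\,\Big|\,t<\tau\Big),\qquad \nu\in\mathscr P_0 .$$

Let $\lambda_0<\lambda_1\le\cdots$ be the Dirichlet eigenvalues of $-L$, with orthonormal eigenfunctions $\phi_m$ and $\phi_0>0$ in $M^\circ$. Then $\mu_t^\nu$ converges to $\mu_0:=\phi_0^2\mu$, see \cite{CJ}. Denote by $Q_s$ the Markov semigroup of $L_0=L+2\nabla\log\phi_0$ and by $q_s$ its kernel with respect to $\mu_0$. For a measure $\zeta$ on $M^\circ$ let $Q_s\zeta=\int q_s(x,\cdot)\zeta(\rd x)$. Set
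$$\nu_0:=\frac{\phi_0\nu}{\nu(\phi_0)},\quad \psi:=\frac1{\mu(\phi_0)\phi_0},\quad g^\nu:=\int_0^\infty(Q_s\nu_0-1)\rd s,\quad h^\nu:=g^\nu+\int_0^\infty(Q_s\psi-1)\rd s.$$
We write $\|\cdot\|_p$ for the norm of $L^p(\mu_0)$, $p'=p/(p-1)$, and
$$\|f\|_{-1,p}:=\sup\big\{\mu_0(f\varphi)-\mu_0(f)\mu_0(\varphi):\ \varphi\text{ Lipschitz},\ \|\nabla\varphi\|_{p'}\le1\big\}.$$
In particular, $\|f\|_{-1,2}^2=\sum_{m\ge1}\mu(f\phi_0\phi_m)^2/(\lambda_m-\lambda_0)$.

In this notation, Wang \cite{W21} proved that $t\W_2(\mu_t^\nu,\mu_0)\to\|h^\nu\|_{-1,2}$. The limit can be infinite when $d\ge6$. Wang and Wu \cite[Theorem 1.1]{WW} then obtained, for large $t$ and uniformly in $\nu\in\mathscr P_0$,
\begin{equation}\label{WW}
t^2\W_2(\mu_t^\nu,\mu_0)^2\asymp1+\mathcal D_\nu(t),\qquad
\mathcal D_\nu(t):=4\int_0^\infty s\,\mu_0\Big(\frac{|\nabla Q_sg^\nu|^2}{(1+t^{-1}|Q_sg^\nu|)^2}\Big)\rd s,
\end{equation}
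and computed the order of $\mathcal D_\nu$ for Ahlfors regular $\nu$. Here $\asymp$ means comparability up to a constant factor. See \cite{LW} for subordinated processes, and \cite{W23,WWZ} for the Wasserstein distance of the random empirical measure itself.

Estimate \eqref{WW} concerns only $p=2$, involves the gradient of the semigroup, and does not identify a constant. We address these three points. For a finite measure $\zeta$ let
$$v(y,r):=\mu_0(B(y,r)),\qquad a_\zeta(y,r):=\frac{\zeta(B(y,r))}{v(y,r)},$$
$$\theta_t^\zeta(y,r):=r\wedge\frac{r^3a_\zeta(y,r)}t,\qquad R_t^\zeta(y):=\sup_{0<r\le D}\theta^\zeta_t(y,r).$$
With $\fm(\rd y,\rd r):=\mu_0(\rd y)\,\rd r/r$ on $M\times(0,D]$, define
$$\cE_{\nu,p}(t):=t\|\theta_t^{\nu_0}\|_{L^p(\fm)}=\big\|(tr)\wedge(r^3a_{\nu_0})\big\|_{L^p(\fm)} .$$
This quantity involves only the masses of balls. Our main theorem says that it gives the rate in every Wasserstein distance.

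\begin{thm}\label{T1}
There are $C,t_0\in(1,\infty)$, depending only on $(M,V)$, such that
\begin{equation}\label{MAIN}
C^{-1}\cE_{\nu,p}(t)\le t\W_p(\mu_t^\nu,\mu_0)\le C\cE_{\nu,p}(t),\qquad \nu\in\mathscr P_0,\ t\ge t_0,\ p\in[1,\infty].
\end{equation}
The same holds with $t\|R_t^{\nu_0}\|_p$ in place of $\cE_{\nu,p}(t)$. Moreover, there is $\pi\in\mathscr C(\mu_t^\nu,\mu_0)$ with $\rho(x,y)\le CR_t^{\nu_0}(y)$ for $\pi$-a.e.\ $(x,y)$. This coupling is therefore optimal, up to a fixed factor, for all $p$ at once.
\end{thm}

The next two results give sharp constants. We write $\sim$ when the ratio tends to $1$ as $t\to\infty$.

\begin{thm}\label{T2}
Let $p\in(1,\infty)$ and $\nu\in\mathscr P_0$ satisfy $\cE_{\nu,p}(2t)\sim\cE_{\nu,p}(t)$. Then
\begin{equation}\label{SV}
t\W_p(\mu_t^\nu,\mu_0)\sim\|h^\nu\wedge t\|_{-1,p}.
\end{equation}
If $\cE_{\nu,p}$ is bounded, both sides tend to $\|h^\nu\|_{-1,p}$. If it is unbounded and $p=2$, then \eqref{WW} improves to $t^2\W_2(\mu_t^\nu,\mu_0)^2\sim\mathcal D_\nu(t)$.
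\end{thm}

Now let $k\in\{0,\dots,d-4\}$ and $n=d-k$. Call $\nu$ $k$-rectifiable if $\nu|_{M^\circ}=\vartheta\,\mathcal H^k|_S$, where $S$ is a countable union of $k$-dimensional $C^1$ submanifolds. With $\omega_n$ the volume of the unit ball of $\R^n$, put
$$b:=\frac{\vartheta\,\e^{-V}}{\nu(\phi_0)\phi_0},\quad b^*:=\sup_{0<r\le D}r^na_{\nu_0}(\cdot,r),\quad A_n:=2(n-2)\omega_n,\quad T_\ell(r):=(r^n+\ell^{n-2}r^2)^{1/n}.$$

\begin{thm}\label{T3}
Let $\nu\in\mathscr P_0$ be $k$-rectifiable, with $n=d-k\ge4$.

$(1)$ Let $\frac n{n-3}\le p<\infty$ and $\beta=\frac{p+2}{n-2}$, and assume $\nu_0((b^*)^\beta)<\infty$. Then
$$\W_p(\mu_t^\nu,\mu_0)^p\sim\nu_0(b^\beta)\,\Theta(t),$$
where
$$\Theta(t):=\frac{\omega_n}{(A_nt)^{1+\beta}}\times
\begin{cases}\dfrac{n^{1-p}}{n-2}\log t,&p=\frac n{n-3},\\[2mm]
\displaystyle\int_0^\infty(T_1(r)-r)^p(nr^{n-1}+2r)\,\rd r,&p>\frac n{n-3}.\end{cases}$$

$(2)$ If $S$ is a smooth compact submanifold of $M^\circ$ without boundary and $\vartheta$ is continuous, then
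$$\W_\infty(\mu_t^\nu,\mu_0)\sim\Big(\frac{\max_Sb}{A_nt}\Big)^{\frac1{n-2}}\max_{r>0}\,(T_1(r)-r).$$
\end{thm}

If $\nu(B(x,r))\le Cr^k$, then $b^*\le C'/\rho_\partial$ by \eqref{VOL} below, and the moment condition in (1) holds whenever $\beta\le1$. So for $p=2$ and $n\ge6$ we obtain the exact constant for all rectifiable members of the Ahlfors regular classes of \cite{WW}. Without rectifiability the normalized distance need not converge, see Remark \ref{RM}. Outside the scope of Theorems \ref{T2} and \ref{T3} we determine only the order.

\begin{cor}\label{C1}
Let $k\in[0,d]$, $n=d-k$ and $p\in[1,\infty]$. Suppose that $S=\operatorname{supp}\nu\subset M^\circ$ and $\nu(B(x,r))\asymp r^k$ for $x\in S$, $r\le D$. Then, for large $t$,
$$\W_p(\mu_t^\nu,\mu_0)\asymp_{\nu,p}\begin{cases}t^{-1},&n(1-1/p)<3,\\ t^{-1}(\log t)^{1/p},&n(1-1/p)=3,\\ t^{-\frac{1+n/p}{n-2}},&n(1-1/p)>3.\end{cases}$$
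If $1<p<\infty$, then Theorem \ref{T2} applies in the first two cases.
\end{cor}

\begin{cor}\label{C2}
Let $\varrho:=\rho_\partial(x)+t^{-1/d}$. Uniformly in $x\in M^\circ$ and $t\ge t_0$,
$$t^2\W_2(\mu_t^{\delta_x},\mu_0)^2\asymp\begin{cases}1,&d\le3,\\ \log(1+\varrho^{-1}),&d=4,\\ \varrho^{-1},&d=5,\\ \varrho^{-2}\log(1+t\varrho^6),&d=6,\\ t^{\frac{d-6}{d-2}}\varrho^{-\frac8{d-2}},&d\ge7.\end{cases}$$
\end{cor}

In \cite{WW} the lower bound for $\delta_x$ requires $t$ to be large depending on $x$. For such $t$, Corollary \ref{C2} agrees with the computation in \cite[Section 6]{WW}. (The rates displayed in the introduction of \cite{WW} for $d=4,5$ omit a square root.)

\section{Some preparations}

Unless stated otherwise, $c,C,t_0$ and the constants in $\asymp$ depend only on $(M,V)$, and may change from line to line. We identify a function $u$ with the measure $u\mu_0$, write $|\zeta|=\zeta(M)$, and put $N=d+2$ and $\gamma=\lambda_1-\lambda_0$. Since $\phi_0\asymp\rho_\partial$,
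\begin{equation}\label{VOL}
v(x,r)\asymp r^d(r+\rho_\partial(x))^2\quad(r\le D),\qquad v(x,Kr)\le CK^Nv(x,r)\quad(K\ge1,\ r>0).
\end{equation}
We use this doubling property freely. Zhang's Dirichlet heat kernel estimates \cite{Z}, in the form given in \cite[Section 2]{WW} for $V\in C^2(M)$, yield for $x,y\in M^\circ$
\begin{equation}\label{HK}
\frac{\e^{-C\rho(x,y)^2/s}}{Cv(y,\sqrt s)}\le q_s(x,y)\le\frac{C\e^{-\rho(x,y)^2/(Cs)}}{v(y,\sqrt s)}\quad(s\le1),\qquad |q_s-1|\le C\e^{-\gamma s}\quad(s\ge1).
\end{equation}
Summing over dyadic annuli gives
\begin{equation}\label{ANN}
Q_s\zeta\le C\sum_{j\ge0}2^{-j}a_\zeta(\cdot,2^j\sqrt s),\qquad s\le1.
\end{equation}

\begin{lem}\label{ISO}
There is $\Lambda\ge1$ with the following property. For every ball $B=B(x,r)$, every nonempty closed set $A$ and every $\delta>0$, the set $A^\delta=\{\rho(\cdot,A)\le\delta\}$ satisfies
$$\frac\delta r\cdot\frac{\mu_0(B\cap A)\,\mu_0(B\setminus A^\delta)}{\mu_0(B)}\le C\mu_0\big(B(x,\Lambda r)\cap A^\delta\setminus A\big).$$
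\end{lem}

\begin{proof}
It suffices to prove, for Lipschitz $f$, that
\begin{equation}\label{PI}
\int_{B\times B}|f(y)-f(z)|\,\mu_0(\rd y)\mu_0(\rd z)\le Cr\mu_0(B)\int_{B(x,\Lambda r)}|\nabla f|\,\rd\mu_0,
\end{equation}
and to take $f=(1-\rho(\cdot,A)/\delta)^+$.

Fix a finite atlas. If $r\le r_0$ with $r_0$ small, some set $\Omega$ with $B\subset\Omega\subset B(x,\Lambda r)$ is convex in one of the charts. On $\Omega$ the density of $\mu_0$ is comparable to $l^2$, where $l=1$ in an interior chart and $l=x_d$ in a boundary chart. For $y,z\in\Omega$ let $y_s=y+s(z-y)$. Then $|f(y)-f(y_{1/2})|\le Cr\int_0^{1/2}|\nabla f|(y_s)\rd s$ for a.e.\ $(y,z)$. For $s\le\frac12$ we have $l(y)\le2l(y_s)$, and $y\mapsto y_s$ has Jacobian at least $2^{-d}$. Integrating, and using the symmetry in $y$ and $z$, gives \eqref{PI}.

For $r>r_0$, chain finitely many overlapping balls of radius $r_0$ covering the connected space $M$, and take $\Lambda\ge D/r_0$.
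\end{proof}

For a finite measure $\sigma$ on $M$ and a finite measure $\zeta$ on $M^\circ$, define
$$R[\sigma](y):=\sup_{0<r\le D}r\big(1\wedge a_\sigma(y,r)\big),\qquad U\zeta:=\int_0^1Q_s\zeta\,\rd s .$$
The map $R[\cdot]$ is monotone and subadditive. Taking $r=D$ shows that $R[\sigma]\ge R[\,|\sigma|\mu_0]$.

\begin{lem}\label{POT}
Let $\kappa=N/(N-1)$. For $y\in M$ and $r\le D$,
\begin{equation}\label{RH}
\Big(\frac1{v(y,r)}\int_{B(y,r)}(U\zeta)^\kappa\rd\mu_0\Big)^{1/\kappa}\le C\sup_{r\le u\le D}(u/r)^{1/2}u^2a_\zeta(y,u).
\end{equation}
Moreover, $R[U\zeta/t]\asymp R_t^\zeta$ pointwise, for all $t>0$.
\end{lem}

\begin{proof}
Let $B=B(y,r)$, and let $A$ be the supremum in \eqref{RH}. Then $a_\zeta(y,u)\le Ar^{1/2}(u\wedge D)^{-5/2}$ for all $u\ge r$. For $z\in B$ we have $a_\zeta(z,u)\le Ca_\zeta(y,2u)$ if $u\ge r$, and $a_\zeta(z,u)\le C(r/u)^Na_\zeta(y,2r)$ if $u\le r$. So \eqref{ANN} gives, on $B$ and for $s\le1$,
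$$Q_s\zeta\le CAr^{1/2}s^{-5/4}\quad(s\ge r^2),\qquad Q_s\zeta\le CAr^{-2}(r/\sqrt s)^N\quad(s\le r^2).$$
For $s\le r^2\wedge1$, \eqref{HK} also gives $Q_s1_B\le C\e^{-\rho(\cdot,y)^2/(Cr^2)}$. Hence $\mu_0(1_BQ_s\zeta)=\zeta(Q_s1_B)\le CAr^{-2}v(y,r)$. Interpolating between these $L^1$ and $L^\infty$ bounds, the $L^\kappa$ average of $Q_s\zeta$ on $B$ is at most $CAr^{-1}s^{-1/2}$. Integration in $s$ proves \eqref{RH}.

If $r>R_t^\zeta(y)$, then $u^3a_\zeta(y,u)\le tR_t^\zeta(y)$ for all $u\in[r,D]$, so $A\le tR_t^\zeta(y)/r$. Thus $R[U\zeta/t]\le CR_t^\zeta$. Conversely, \eqref{HK} gives $Q_s1_{B(x,\sqrt s)}(x)\ge c$ for $s\le1$. Therefore $\int_{B(y,2r)}U\zeta\,\rd\mu_0\ge cr^2\zeta(B(y,r))$, and the radius $(2r)\wedge D$ yields $R[U\zeta/t](y)\ge c\,\theta_t^\zeta(y,r)$.
\end{proof}

\begin{lem}\label{DEN}
For $\nu\in\mathscr P_0$ and $t\ge t_0$, we have $|h^\nu-U\nu_0|+|g^\nu-U\nu_0|\le C$ and
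$$\frac{\rd\mu_t^\nu}{\rd\mu_0}=1+\frac{h^\nu+e_t}t,\qquad |e_t|\le Ct\e^{-\gamma t}(1+U\nu_0).$$
Consequently, there is a measure $\sigma=\sigma_t^\nu$ such that
\begin{equation}\label{DEC}
\mu_t^\nu=(1-|\sigma|)\mu_0+\sigma,\qquad |\sigma|\le C/t\le\tfrac14,\qquad R[\sigma]\asymp R_t^{\nu_0}.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_s=Q_s\nu_0-1$ and $\xi'_s=Q_s\psi-1$. By the Markov property (see \cite[Section 2]{WW}),
$$t\,\nu_0(Q_t\psi)\frac{\rd\mu_t^\nu}{\rd\mu_0}=\int_0^t(1+\xi_s)(1+\xi'_{t-s})\,\rd s .$$
For $s\ge1$ we have $|\xi_s|+|\xi'_s|\le C\e^{-\gamma s}$. Since $a_\psi(\cdot,r)\le C/(r\wedge D)$, \eqref{ANN} gives $|\xi'_s|\le Cs^{-1/2}$ for $s\le1$. Also $\int_0^1|\xi_s|\rd s\le1+U\nu_0$. These bounds prove the first assertion, and show that the right-hand side above is $t+h^\nu+O(\e^{-\gamma t}(t+U\nu_0))$. As $\nu_0(Q_t\psi)=1+O(\e^{-\gamma t})$, the bound on $e_t$ follows.

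For large constants $K$ and $t_0$, the function $u=h^\nu+e_t+K$ satisfies $\frac12U\nu_0\le u\le C(1+U\nu_0)$ and $\mu_0(u)=K$. By Lemma \ref{POT}, $\sigma=u/t$ satisfies \eqref{DEC}.
\end{proof}

\section{Proof of Theorem \ref{T1}: the upper bound estimate}

By \eqref{DEC}, we need to transport a positive perturbation of $\mu_0$. Bounds for such perturbations in terms of the mass $|\sigma|$ alone are due to Wolansky \cite{Wo}. We prescribe the admissible displacement at each point and verify the marriage condition. The marriage theorem was used for bounded displacements by Laczkovich \cite{La}, see also \cite{ST}. Our covering argument adapts the boxing argument of Gustin \cite{Gu} and Meyers--Ziemer \cite{MZ}; a version of their inequality with a fractional maximal function appears in \cite{BMOPR}.

\begin{prp}\label{UP}
Let $0<|\sigma|\le\frac14$ and $\eta=(1-|\sigma|)\mu_0+\sigma$. There is $\pi\in\mathscr C(\eta,\mu_0)$ such that $\rho(x,y)\le CR[\sigma](y)$ for $\pi$-a.e.\ $(x,y)$.
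\end{prp}

\begin{proof}
The function
$$\tilde R(y):=\sup_{z\in M,\,r\le D}\big(1\wedge a_\sigma(z,r)\big)\big(2r-\rho(y,z)\big)^+$$
is $1$-Lipschitz, and $\tilde R\le CR[\sigma]$ by doubling. On $B(z,r)$ we have $\tilde R\ge r(1\wedge a_\sigma(z,r))$. In particular, $\tilde R\ge D|\sigma|$.

Let $K\ge1$ be a large constant. For a nonempty closed set $A$ put $A^+=\{\rho(\cdot,A)\le K\tilde R\}$ and $E=A^+\setminus A$. By Strassen's theorem \cite[Theorem 11]{St}, there is a coupling carried by the closed set $\{\rho(x,y)\le K\tilde R(y)\}$ provided that $\eta(A)\le\mu_0(A^+)$ for all such $A$. This condition reads
\begin{equation}\label{HALL}
\sigma(A)-|\sigma|\mu_0(A)\le\mu_0(E).
\end{equation}

(a) Suppose $\mu_0(A^+)>\frac12$. If $\mu_0(E)\ge\frac14$, then \eqref{HALL} is clear. Otherwise $\mu_0(A)\ge\frac14$, and Lemma \ref{ISO} with $r=D$ and $\delta=KD|\sigma|$ gives $K|\sigma|\mu_0(M\setminus A^+)\le C\mu_0(E)$. The left-hand side of \eqref{HALL} is then at most
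$$|\sigma|\mu_0(E)+|\sigma|\mu_0(M\setminus A^+)\le(\tfrac14+C/K)\mu_0(E)\le\mu_0(E).$$

(b) Suppose $\mu_0(A^+)\le\frac12$, and let $x\in A$. Since $A^+$ contains a ball around $x$, there is a smallest $r=r_x\in\{2^{-j}D:j\ge0\}$ with $\mu_0(B(x,r)\cap A^+)\le\frac12v(x,r)$. By minimality and doubling, $B=B(x,r)$ satisfies
$$\mu_0(B\cap A^+)\ge2c_0\mu_0(B),\qquad\mu_0(B\setminus A^+)\ge\tfrac12\mu_0(B),$$
with $c_0>0$ independent of $K$. We claim that
\begin{equation}\label{LOC}
\sigma(B(x,5\Lambda r))\le\mu_0(E\cap B(x,\Lambda r)).
\end{equation}
Let $a=a_\sigma(x,(5\Lambda r)\wedge D)$, which we may assume positive. The left-hand side of \eqref{LOC} is at most $Ca\mu_0(B)$. For $\delta=Kr(1\wedge a)$ we have $A^\delta\cap B(x,\Lambda r)\subset A^+$. Since $x\in A$ and $B\not\subset A^+$, this forces $\delta<r$. Hence $a<1/K$ and $\delta=Kra$.

If $\mu_0(B\cap E)\ge c_0\mu_0(B)$, then \eqref{LOC} follows for large $K$ from $a<1/K$. Otherwise $\mu_0(B\cap A)\ge c_0\mu_0(B)$, and Lemma \ref{ISO} bounds the right-hand side of \eqref{LOC} below by $cKa\mu_0(B)$. So \eqref{LOC} again holds for large $K$.

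By Vitali's lemma there are disjoint balls $B(x_i,\Lambda r_{x_i})$ whose fivefold enlargements cover $A$. Summing \eqref{LOC} gives $\sigma(A)\le\mu_0(E)$, and hence \eqref{HALL}.
\end{proof}

Proposition \ref{UP} and \eqref{DEC} provide the coupling in Theorem \ref{T1}, and show that
\begin{equation}\label{UPP}
\W_p(\mu_t^\nu,\mu_0)\le C\|R_t^{\nu_0}\|_p,\qquad p\in[1,\infty].
\end{equation}
To pass to $\cE_{\nu,p}$ we prove a truncated variant of the inequalities of Muckenhoupt--Wheeden \cite{MW} and Hedberg--Wolff \cite{HW}.

\begin{lem}\label{WOLFF}
Let $\alpha\in\{1,3\}$ and $s_0:=D^\alpha|\sigma|\le D$. Put $\theta=r\wedge(r^\alpha a_\sigma)$ and $R=\sup_{r\le D}\theta(\cdot,r)$. Then
\begin{equation}\label{WO}
\fm\big(r^\alpha a_\sigma\,\theta^{p-1}\big)\le C^p\|R\|_p^p,\qquad p\in[1,\infty),
\end{equation}
and $\|\theta\|_{L^p(\fm)}\asymp\|R\|_p$ uniformly in $p\in[1,\infty]$.
\end{lem}

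\begin{proof}
Note that $R\ge\theta(\cdot,D)=s_0$. By Fubini's theorem and doubling,
\begin{equation}\label{FUB}
\mu_0(a_\sigma(\cdot,r))\asymp|\sigma|,\qquad\int_{\{y:\,B(y,r)\subset G\}}a_\sigma(y,r)\mu_0(\rd y)\le C\sigma(G).
\end{equation}
In particular, $\fm(r^\alpha a_\sigma)\le Cs_0$.

Let $s>s_0$. For $y\in\{R>s\}$ choose $r_y$ with $\theta(y,r_y)>s$ and $2r_y>\sup\{r:\theta(y,r)>s\}$. Vitali's lemma gives disjoint balls $B(y_i,2r_i)$, where $r_i=r_{y_i}$, with the following property: if $\theta(y,r)>s$, then $B(y,r)\subset B(y_i,10r_i)$ and $r\le4r_i$ for some $i$.

We have $r_i^\alpha a_\sigma(y_i,10r_i)\le s$. Indeed, if $10r_i\le D$ this follows from $\theta(y_i,10r_i)\le s<10r_i$, and otherwise it follows from $s>s_0$. Moreover, $R>cs$ on $B(y_i,r_i)$. So \eqref{FUB} gives
$$\fm\big(r^\alpha a_\sigma1_{\{\theta>s\}}\big)\le C\sum_ir_i^\alpha\sigma(B(y_i,10r_i))\le Cs\sum_iv(y_i,r_i)\le Cs\,\mu_0(R>cs).$$
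Since $\theta^{p-1}\le s_0^{p-1}+\int_{s_0}^\infty(p-1)s^{p-2}1_{\{\theta>s\}}\rd s$, we obtain \eqref{WO}. It follows that $\|\theta\|_{L^p(\fm)}\le C\|R\|_p$, the case $p=\infty$ being trivial.

Conversely, if $r\le D/2$ then $\theta(y,r)\le C\theta(y,u)$ for $u\in[r,2r]$, while $\theta(y,r)\le Cs_0$ if $r>D/2$. Thus $\|R\|_p\le C\|\theta\|_{L^p(\fm)}+Cs_0$. For $r\in[D/2,D]$ we have $r^\alpha a_\sigma\le Cr$, so $\theta\ge cr^\alpha a_\sigma$. Then \eqref{FUB} and H\"older's inequality give $s_0\le C\|\theta\|_{L^p(\fm)}$.
\end{proof}

With $\alpha=3$ and $\sigma=\nu_0/t$ we get
\begin{equation}\label{ER}
\cE_{\nu,p}(t)\asymp t\|R_t^{\nu_0}\|_p,\qquad t\ge D^2,\ p\in[1,\infty].
\end{equation}
Together with \eqref{UPP}, this proves the upper bound in \eqref{MAIN}.

\section{Proof of Theorem \ref{T1}: the lower bound estimate}

We dominate $R[\sigma]$ by a maximal function of the displacement of an optimal coupling. Since $\eta$ need not be doubling, we enlarge the ball in the denominator, as in Nazarov--Treil--Volberg \cite{NTV}.

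\begin{prp}\label{LOW}
In the setting of Proposition \ref{UP},
$$\|R[\sigma]\|_p\le C\big(\W_p(\eta,\mu_0)+|\sigma|\big),\qquad p\in[1,\infty].$$
\end{prp}

\begin{proof}
Write $R=R[\sigma]$ and $p_0=1+1/N$.

(a) Let $p\le p_0$. The function $\mathcal M\sigma=\sup_ra_\sigma(\cdot,r)$ satisfies $\mu_0(\mathcal M\sigma>s)\le C|\sigma|/s$. Since $a_\sigma(\cdot,r)\le C|\sigma|r^{-N}$ for $r\le D$, we have $R\le C|\sigma|^{1/N}(\mathcal M\sigma)^{1-1/N}$. As $p_0(1-1/N)<1$, this gives $\|R\|_p\le\|R\|_{p_0}\le C|\sigma|$.

(b) Let $p\ge p_0$, and let $\pi(\rd x,\rd z)=\eta(\rd x)\pi_x(\rd z)$ be optimal for $\W_p(\eta,\mu_0)$. Then $\xi(x)=\pi_x(\rho(x,\cdot))$ satisfies $\|\xi\|_{L^p(\eta)}\le\W_p(\eta,\mu_0)$. Define
$$\mathcal M'\xi(y):=\sup_{r>0}\frac1{(\mu_0+\eta)(B(y,5r))}\int_{B(y,r)}|\xi|\,\rd\eta .$$
By Vitali's lemma, $\mathcal M'$ is of weak type $(1,1)$ from $\eta$ to $\mu_0$ with constant $1$. It is also a contraction in $L^\infty$. By Marcinkiewicz interpolation, $\|\mathcal M'\xi\|_p\le C\W_p(\eta,\mu_0)$ uniformly in $p\in[p_0,\infty]$. It remains to show that $R\le C(\mathcal M'\xi+|\sigma|)$.

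Fix $y$, and choose $r\le D$ with $r(1\wedge a_\sigma(y,r))>R(y)/2$. If $10r>D$, then $R(y)\le C|\sigma|$. Otherwise $a_\sigma(y,10r)\le1$, because the contrary would give $R(y)\ge10r>5R(y)$. Hence $(\mu_0+\eta)(B(y,10r))\le Cv(y,r)$. The function $\varphi=1\wedge(2-\rho(y,\cdot)/r)^+$ satisfies $\varphi(x)-\varphi(z)\le1_{B(y,2r)}(x)\rho(x,z)/r$. Therefore
$$\sigma(B(y,r))-|\sigma|v(y,2r)\le\eta(\varphi)-\mu_0(\varphi)\le\frac1r\int_{B(y,2r)}\xi\,\rd\eta\le\frac{Cv(y,r)}r\mathcal M'\xi(y).$$
This gives $R(y)\le2ra_\sigma(y,r)\le C(\mathcal M'\xi(y)+|\sigma|)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}]
By \eqref{DEC}, \eqref{ER} and Proposition \ref{LOW}, it suffices to show that $t\W_1(\mu_t^\nu,\mu_0)\ge c$. As in \cite[Section 4]{WW}, we use that $\psi$ is large near $\partial M$. Fix a nonzero $0\le\chi\in C_c^\infty(M^\circ)$ supported in $\{\psi\ge3\}$. Then $\varphi=-L_0\chi$ is Lipschitz, $\mu_0(\varphi)=0$ and $\int_0^\infty Q_s\varphi\,\rd s=\chi-\mu_0(\chi)$. Thus
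$$\mu_0(\varphi h^\nu)=\nu_0(\chi)+\mu_0((\psi-2)\chi)\ge\mu_0(\chi)>0 .$$
By Lemma \ref{DEN}, $t\|\nabla\varphi\|_\infty\W_1(\mu_t^\nu,\mu_0)\ge t\mu_t^\nu(\varphi)\ge\frac12\mu_0(\chi)$ for all $\nu\in\mathscr P_0$ and $t\ge t_0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first record a stability estimate, valid for $p\in[1,\infty]$. Let $f_1,f_2\ge\frac12$ be probability densities with $m=\|f_1-f_2\|_1\le\frac14$. After removal of a common positive measure, $f_1\mu_0$ and $f_2\mu_0$ become $\frac12[(1-m)\mu_0+\sigma_\pm]$, where $\sigma_\pm=2(f_1-f_2)^\pm\mu_0$ have mass $m$. Applying Proposition \ref{UP} twice gives $\W_p(f_1\mu_0,f_2\mu_0)\le C\|R[\,|f_1-f_2|\,]\|_p$. Put
$$\eta_t[u]:=\Big(1+\frac{u-\mu_0(u)}t\Big)\mu_0,\qquad\cW_t(u):=\W_p(\eta_t[u],\mu_0).$$
If $u,u'$ are bounded below and bounded in $L^1(\mu_0)$, uniformly in $t$, we obtain for large $t$
\begin{equation}\label{STAB}
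|\cW_t(u)-\cW_t(u')|\le C\big\|R[\,|u-u'|/t\,]\big\|_p .
\end{equation}
By \eqref{VOL}, $R_s^{\nu_0}\le Cs^{-1/d}$. So Lemmas \ref{POT} and \ref{DEN} give $R[\,|e_t|/t\,]\le C\e^{-\gamma t/d}$, and
\begin{equation}\label{RED}
\W_p(\mu_t^\nu,\mu_0)=\cW_t(h^\nu)+O(\e^{-ct})=\cW_t(U\nu_0)+O(t^{-1}).
\end{equation}

From now on, constants may also depend on $p$. The next lemma adapts arguments of Ledoux \cite{Le} for (1), and of Loeper \cite{Lo} and Peyre \cite{Pe} for (2), to our degenerate weight and possibly non-convex boundary.

\begin{lem}\label{LIN}
Let $p\in(1,\infty)$, $f\in L^1(\mu_0)$, $\mu_0(f)=0$ and $W=\W_p((1+f)\mu_0,\mu_0)$.

$(1)$ If $f\ge-\ve>-1$, then $W\le(1-\ve)^{-1}\|f\|_{-1,p}$.

$(2)$ For every $\delta>0$ there is $\ve>0$ such that $|f|\le\ve$ implies $\|f\|_{-1,p}\le(1+\delta)W$.
\end{lem}

\begin{proof}
(1) For Lipschitz $\varphi$, the function $\varphi_s=\inf_y\{\varphi(y)+\rho(\cdot,y)^p/(ps^{p-1})\}$ satisfies $\partial_s\varphi_s\le-|\nabla\varphi_s|^{p'}/p'$ a.e. So for a.e.\ $s\in(0,1)$,
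$$\frac{\rd}{\rd s}\mu_0((1+sf)\varphi_s)\le\|f\|_{-1,p}\|\nabla\varphi_s\|_{p'}-\frac{1-\ve}{p'}\|\nabla\varphi_s\|_{p'}^{p'}\le\frac{(1-\ve)^{1-p}}p\|f\|_{-1,p}^p .$$
Integrate in $s$ and use Kantorovich duality.

(2) We compare with a nearby space whose curvature is bounded below. Near $\partial M$ the metric has the form $\rd r^2+g_r$, with $r=\rho_\partial$. Freezing $g_r$ in a thin collar gives a smooth metric $g'$ which is a product near $\partial M$ and changes lengths by a factor at most $1+\delta$. Shortest $g'$-paths in $M$ are geodesics of the smooth double of $M$, in which $\partial M$ is totally geodesic. Hence they do not branch, and those joining interior points stay in $M^\circ$.

Let $\chi$ be smooth, positive in $M^\circ$ and equal to $r$ near $\partial M$. Since $\phi_0/\chi$ extends to a positive continuous function, there is $H\in C^\infty(M)$ such that $\mu'=\chi^2\e^H\mathrm{vol}_{g'}$ satisfies $\mu_0\le\mu'\le(1+\delta)\mu_0$. Near $\partial M$, the $(d+3)$-dimensional Bakry--\'Emery tensor of $(g',\mu')$ is
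$$\mathrm{Ric}-\mathrm{Hess}\,H+2r^{-2}(\rd r)^2-\tfrac13(2r^{-1}\rd r+\rd H)^2\ \ge\ \mathrm{Ric}-\mathrm{Hess}\,H-(\rd H)^2 .$$
So $(M,g',\mu')$ is a non-branching $CD(-K,d+3)$ space for some $K=K(\delta)$. On such a space the curvature-dimension inequality also holds along $\W_p$-geodesics, see \cite{Ke} and \cite[Theorem 1.1]{ACMCS}. Applied to restrictions of the unique optimal plan, it gives the usual density bound. Namely, if two measures have densities at most $A$ and the optimal plan moves points by at most $\ell$, then the displacement interpolants have densities at most $A(1+o(1))$ as $\ell\to0$.

Let $\pi$ be the optimal plan between $\mu'+f\mu_0$ and $\mu'$ for the distance $\rho'$ of $g'$, and let $W'=\|\rho'\|_{L^p(\pi)}$. Leaving $\mu'-\mu_0$ in place shows that $W'\le(1+\delta)W\le C\ve^{1/p}$.

The maximal displacement of $\pi$ tends to $0$ with $\ve$, uniformly in $f$ (compare \cite{BJR}). To see this, fix $\ell>0$ and $a>0$ with $2(\frac12+2a)^p<1$. Suppose that $(x,y)\in\operatorname{supp}\pi$ has $\rho'(x,y)\ge\ell$, and let $z$ be a midpoint. If $W'$ is small enough, there is $(x',y')\in\operatorname{supp}\pi$ with $\rho'(y',z)\le a\ell$ and $\rho'(x',y')\le a\ell$. Then $\rho'(x,y')^p+\rho'(x',y)^p<\rho'(x,y)^p$, which contradicts cyclical monotonicity.

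Thus, for small $\ve$, all interpolants are at most $(1+\delta)\mu'$. Integrating along the transport geodesics and using H\"older's inequality, we get for Lipschitz $\varphi$
$$\mu_0(f\varphi)\le W'\Big((1+\delta)\int|\nabla\varphi|_{g'}^{p'}\,\rd\mu'\Big)^{1/p'}\le(1+\delta)^4W\|\nabla\varphi\|_{p'}.$$
Since $\delta$ is arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\cE=\cE_{\nu,p}$, $R_t=R_t^{\nu_0}$, $a=a_{\nu_0}$ and $h=h^\nu$. Fix $\ve\in(0,\frac14)$, and let $k_t=(U\nu_0-\ve t/2)^+$.

(a) We first show that the large values of the potential are negligible:
\begin{equation}\label{TAIL}
t\|R[k_t/t]\|_p=o(\cE(t)).
\end{equation}
For $\delta\in(0,1)$ let $\ell_t(y)=\sup\{r\le D:r^2a(y,r)>\delta t\}$, with $\sup\emptyset=0$. For large $t$ we have $\ell_t\le D/2$. If $r^2a(y,r)>\delta t$, then $u^2a(y,u)\ge2c\delta t$ for $u\in[r,2r]$, where $c<1$. By the definition of $\cE$ and the hypothesis,
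$$(\log2)(c\delta t)^p\|\ell_t\|_p^p\le\cE(2c\delta t)^p-\cE(c\delta t)^p=o(\cE(t)^p).$$
For $D\ge u\ge r>\ell_t(y)$ we have
$$u^2a(y,u)\le t\min\{\delta,R_t(y)/u\}\le t\delta^{1/N}(R_t(y)/u)^{1/\kappa}.$$
Since $1/\kappa\ge\frac12$ and $k_t\le(\ve t/2)^{1-\kappa}(U\nu_0)^\kappa$, \eqref{RH} gives $r\,a_{k_t/t}(y,r)\le C_\ve\delta^{\kappa/N}R_t(y)$. Therefore $R[k_t/t]\le\ell_t+C_\ve\delta^{\kappa/N}R_t$. Using \eqref{ER}, and letting $t\to\infty$ and then $\delta\to0$, we obtain \eqref{TAIL}.

(b) For large $t$ we have $(h-\ve t)^+\le k_t$. By \eqref{STAB}, \eqref{RED} and \eqref{TAIL},
$$t\W_p(\mu_t^\nu,\mu_0)=t\cW_t(h\wedge\ve t)+o(\cE(t)).$$
By Lemma \ref{LIN}, for small $\ve$ and large $t$ the ratio of $t\cW_t(h\wedge\ve t)$ to $\|h\wedge\ve t\|_{-1,p}$ is arbitrarily close to $1$. The function $k'=h\wedge t-h\wedge\ve t$ satisfies $0\le k'\le t\wedge k_t$. Let $\ve_1<1$ correspond to $\delta=1$ in Lemma \ref{LIN}(2). Then \eqref{STAB} with $u'=0$ gives
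$$\ve_1\|k'\|_{-1,p}\le2t\cW_t(\ve_1k')\le Ct\|R[k_t/t]\|_p=o(\cE(t)).$$
Since $\cE(t)\asymp t\W_p(\mu_t^\nu,\mu_0)$, letting $\ve\to0$ proves \eqref{SV}.

Lemma \ref{LIN}(1) and \eqref{RED} give $\limsup t\W_p(\mu_t^\nu,\mu_0)\le\|h\|_{-1,p}$, while $\|h\|_{-1,p}\le\liminf\|h\wedge t\|_{-1,p}$ by lower semicontinuity. This settles the bounded case.

(c) Let $p=2$ and $\cE(t)\to\infty$. Put $\Phi_t(x)=\int_0^x\frac{tu}{t+u}\rd u$ and
$$J_t(u):=\Big(4\int_0^1\mu_0(\Phi_t(Q_su))\,\rd s\Big)^{1/2},\qquad u\ge0.$$
It is shown in \cite[Section 3]{WW} that, for a constant $c_*$ with $G=g^\nu+c_*\ge0$,
$$\int_0^\infty s\,\mu_0\Big(\frac{|\nabla Q_sg^\nu|^2}{(1+t^{-1}Q_sG)^2}\Big)\rd s=\int_0^\infty\big[\mu_0(\Phi_t(Q_sG))-\Phi_t(c_*)\big]\rd s ,$$
and that the part $s\ge1$ of the last integral is bounded. As $\big|Q_sG-|Q_sg^\nu|\big|\le c_*$, this gives $\mathcal D_\nu(t)=(1+O(t^{-1}))J_t(G)^2+O(1)$.

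Since $\Phi_t(x)/x^2$ decreases, $\sqrt{\Phi_t}$ is subadditive. Hence for large $t$
$$0\le J_t(G)-J_t(G\wedge\ve t)\le J_t(k_t).$$
Let $\sigma=k_t/t$. We use \eqref{ANN}, the convexity of $\Phi_t$, the bound $\Phi_t(tx)\le t^2x(1\wedge x)$, and then \eqref{WO} with $\alpha=1$. This gives
$$J_t(k_t)^2\le Ct^2\big[\fm\big(r^2a_\sigma(1\wedge a_\sigma)\big)+|\sigma|^2\big]\le Ct^2\|R[\sigma]\|_2^2=o(\cE(t)^2).$$
On $[0,\ve t]$ we have $x^2/(1+\ve)\le2\Phi_t(x)\le x^2$. By the spectral theorem and \eqref{HK},
$$2\int_0^1\|Q_su\|_2^2\,\rd s=\|u\|_{-1,2}^2+O(\|u\|_1^2).$$
Finally, $G\wedge\ve t-h\wedge\ve t$ is bounded uniformly in $t$. Altogether, $J_t(G)=(1+O(\ve))\|h\wedge\ve t\|_{-1,2}+o(\cE(t))$. By (b), $\mathcal D_\nu(t)\sim t^2\W_2(\mu_t^\nu,\mu_0)^2$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $w=\phi_0^2\e^V$, so that $\nu_0=bw\,\mathcal H^k|_S$. Put $\Gamma_j(r)=r^{2-j}/(j(j-2)\omega_j)$. We have $q_s=\e^{\lambda_0s}p_s^D/(\phi_0\otimes\phi_0)$, where $p^D_s$ is the Dirichlet heat kernel of $L$ with respect to $\mu$. So \eqref{HK} and the classical singularity of the Green function of $L$ give
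\begin{equation}\label{GR}
\int_0^1q_s(x,x')\,\rd s=(1+o(1))\frac{\Gamma_d(\rho(x,x'))}{w(x)}\qquad\text{as }\rho(x,x')\to0,
\end{equation}
locally uniformly in $M^\circ$. Away from the diagonal the left-hand side is bounded. For $z\in\R^n$,
\begin{equation}\label{GN}
\int_{\R^k}\Gamma_d(|(y,z)|)\,\rd y=\Gamma_n(|z|),\qquad\int_{|z|\le r}\Gamma_n(|z|)\,\rd z=\frac{\omega_nr^2}{A_n}.
\end{equation}
(For $k=0$, $\R^k$ is a point of mass one.) For $a>0$ let $\ell_t(a)=(a/(A_nt))^{1/(n-2)}$. By \eqref{GN}, the radial map $T=T_{\ell_t(a)}$ sends $(1+a\Gamma_n(|z|)/t)\rd z$ to $\rd z$. By scaling, and since $T_1(r)-r\sim r^{3-n}/n$ as $r\to\infty$, its cost on a fixed ball of radius $r_1$ satisfies
\begin{equation}\label{RAD}
\omega_n\int_0^{r_1}(T(r)-r)^p\,\rd(T(r)^n)\sim a^{1+\beta}\Theta(t).
\end{equation}
Note that $t^{-p}=o(\Theta(t))$. By \eqref{RED}, it suffices to study $\cW_t(U\nu_0)$.

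\begin{proof}[Proof of Theorem \ref{T3}$(1)$]
(a) \emph{Localization.} Fix a small $\delta>0$. Below, $C$ and the constants in $O(\delta)$ do not depend on $\delta$. By rectifiability and inner regularity, there are finitely many compact sets $S_i\subset S$ of positive $\nu_0$-measure, with disjoint open neighbourhoods $O_i\Subset M^\circ$ and constants $b_i,w_i>0$, such that:
\begin{itemize}
\item $\zeta:=\nu_0|_{\cup S_i}$ and $\zeta':=\nu_0-\zeta$ satisfy $\zeta'((1+b^*)^\beta)<\delta$;
\item $O_i$ has $C^1$ coordinates $(y,z)\in\R^k\times\R^n$ which change distances by a factor at most $1+\delta$, and in which $S_i\subset\{z=0\}$;
\item $w=(1+O(\delta))w_i$ on $O_i$, and $b=(1+O(\delta))b_i$ on $S_i$.
\end{itemize}
Let $|S_i|$ be the $k$-dimensional Lebesgue measure in these coordinates, and let $m_i=w_i|S_i|$. Then
\begin{equation}\label{SUM}
\sum_im_ib_i^{1+\beta}=(1+O(\delta))\zeta(b^\beta)\to\nu_0(b^\beta)\qquad\text{as }\delta\to0.
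\end{equation}

Choose $r_1>0$ so small that $E_i=\{y\in\R^k:\operatorname{dist}(y,S_i)\le3r_1\}$ satisfies $|E_i|\le(1+\delta)|S_i|$, and $Z_i=E_i\times\{|z|\le3r_1\}\subset O_i$. Let $F_i$ be the Euclidean distance to $S_i$, truncated at $3r_1$ and extended by $3r_1$ outside $O_i$. It is $(1+\delta)$-Lipschitz on $M$. For $r_1$ small enough,
\begin{align}
&U\zeta\le(1+C\delta)b_i\Gamma_n(|z|)\qquad\text{on }Z_i,\label{L1}\\
&\int_{\{F_i\le r\}}(U\zeta-1)\,\rd\mu_0\ge(1-C\delta)m_ib_i\frac{\omega_nr^2}{A_n},\qquad r\le r_1,\label{L2}\\
&\mu_0\circ F_i^{-1}\le(1+C\delta)m_i\,\omega_n\,\rd(r^n)\qquad\text{on }[0,3r_1).\label{L3}
\end{align}
Estimate \eqref{L1} follows from \eqref{GR} and \eqref{GN}, since bounded terms are absorbed by $\delta b_i\Gamma_n(3r_1)$. For \eqref{L3}, the section of $\{F_i\le r\}$ over $y\in E_i$ has volume $\omega_n((r^2-\operatorname{dist}(y,S_i)^2)^+)^{n/2}$, whose derivative in $r$ is at most $n\omega_nr^{n-1}$.

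For \eqref{L2}, first fix $r_2$ so small that \eqref{GR} has relative error at most $\delta$ at distances below $4r_2$, and $|S_i\cap(S_i+\xi)|\ge(1-\delta)|S_i|$ for $|\xi|\le r_2$. For $r\le r_2$, the integral of $U\zeta$ over $S_i\times\{|z|\le r\}$ is then at least
$$(1-C\delta)m_ib_i\int_{|z|\le r}\int_{|\xi|\le r_2}\Gamma_d(|(\xi,z)|)\,\rd\xi\,\rd z .$$
Now take $r_1$ much smaller than $r_2$, and use \eqref{GN} and $\mu_0(F_i\le r)=O(r^n)$.

(b) \emph{Upper bound.} For $x\in B(y,r)$ we have $\theta_t^{\zeta'}(y,r)\le Cr\big(1\wedge b^*(x)r^{2-n}t^{-1}\big)$. By \eqref{STAB}, Lemmas \ref{POT} and \ref{WOLFF}, and Fubini's theorem,
\begin{align*}
|\cW_t(U\nu_0)-\cW_t(U\zeta)|^p&\le\frac Ct\,\fm\big(r^3a_{\zeta'}(\theta_t^{\zeta'})^{p-1}\big)\\
&\le\frac Ct\int\zeta'(\rd x)\int_0^Dr^{p+1}\Big(1\wedge\frac{1+b^*(x)}{tr^{n-2}}\Big)^{p-1}\rd r\\
&\le C\,\Theta(t)\,\zeta'((1+b^*)^\beta)\le C\delta\,\Theta(t).
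\end{align*}

Next we transport $\eta_t[U\zeta]=(1-|\zeta|/t)\mu_0+t^{-1}U\zeta\,\mu_0$. Choose $w_i^-=(1-C\delta)w_i$ such that $w_i^-\rd y\,\rd z\le(1-|\zeta|/t)\mu_0$ on $Z_i$ for large $t$. On $Z_i'=E_i\times\{|z|\le r_1\}$ use polar coordinates $z=ru$, and write
$$w_i^-\rd y\,\rd z+t^{-1}U\zeta\,\mu_0=n^{-1}w_i^-\,\rd y\,\rd u\,\rd(\tilde T_{y,u}(r)^n),\qquad\tilde T_{y,u}(0)=0.$$
By \eqref{L1}, $r\le\tilde T_{y,u}(r)\le T(r)$, where $T=T_{\ell_t((1+C\delta)b_i)}$. Move this part of the measure by $r\mapsto\tilde T_{y,u}(r)$ and leave the rest in place. On each ray,
$$\int_0^{\tilde T(r_1)}(s-\tilde T^{-1}(s))^p\,\rd(s^n)\le\int_0^{T(r_1)}(s-T^{-1}(s))^p\,\rd(s^n).$$
So by \eqref{RAD} the total cost is at most $(1+C\delta)\sum_im_ib_i^{1+\beta}\Theta(t)$ for large $t$.

The resulting measure is $(1-|\zeta|/t)\mu_0+\sigma'$. Here $\sigma'$ is the sum of $t^{-1}U\zeta\,\mu_0$ restricted to the complement of $\bigcup Z_i'$, where $U\zeta$ is bounded, and a measure of density at most $1$ on the shells $E_i\times\{r_1\le|z|\le T(r_1)\}$. These shells lie in a fixed compact subset of $M^\circ$ and have thickness $O(t^{-1})$. Hence $ra_{\sigma'}(\cdot,r)=O(t^{-1})$ uniformly in $r\le D$. By Proposition \ref{UP}, the resulting measure is at distance $O(t^{-1})$ from $\mu_0$. Letting $t\to\infty$ and then $\delta\to0$, \eqref{SUM} gives
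$$\limsup_{t\to\infty}\cW_t(U\nu_0)^p/\Theta(t)\le\nu_0(b^\beta).$$

(c) \emph{Lower bound.} Let $m_i^+=(1+C\delta)m_i$ be the constant in \eqref{L3}. Choose $\ell_i=\ell_t((1-C'\delta)b_i)$, with $C'$ independent of $\delta$, so that \eqref{L2} gives
\begin{equation}\label{L4}
\frac1t\int_{\{F_i\le r\}}(U\nu_0-1)\,\rd\mu_0\ge m_i^+\omega_n\ell_i^{n-2}r^2,\qquad r\le r_1.
\end{equation}
With $T=T_{\ell_i}$ define
$$\varphi_i(r):=\int_{r\wedge r_1}^{r_1}p(T(s)-s)^{p-1}\rd s,\qquad\hat\varphi_i(r):=\sup_{s\ge0}\{\varphi_i(s)-|r-s|^p\}\ge\varphi_i(r).$$
On $[0,r_1]$, the derivative of $s\mapsto\varphi_i(s)-|T(r)-s|^p$ has the sign of $r-s$. On $[r_1,\infty)$ this function is nonpositive. Hence
\begin{equation}\label{CT}
\hat\varphi_i(T(r))\le\big[\varphi_i(r)-(T(r)-r)^p\big]^+ .
\end{equation}
If $T(r)\le r_1$, comparing $s=r$ with $s=T(r)$ shows that $\varphi_i(r)\ge(T(r)-r)^p$. For large $t$ this holds for all $r\le r_1/2$, and $\hat\varphi_i=0$ on $[2r_1,\infty)$.

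Let $\varphi=\sum_i\varphi_i(F_i)$ and $\hat\varphi=\sum_i\hat\varphi_i(F_i)$. The summands of $\varphi$ have disjoint supports, so $\varphi(x)-\hat\varphi(x')\le(1+\delta)^p\rho(x,x')^p$. Since $\varphi_i$ is nonincreasing and $\hat\varphi_i\ge\varphi_i$, we may apply \eqref{L4} and \eqref{L3}, and then \eqref{CT}:
\begin{align*}
(1+\delta)^p\cW_t(U\nu_0)^p&\ge t^{-1}\mu_0((U\nu_0-1)\varphi)-\mu_0(\hat\varphi-\varphi)\\
&\ge\sum_im_i^+\omega_n\Big[\int_0^\infty\varphi_i\,\rd(T_{\ell_i}^n)-\int_0^\infty\hat\varphi_i\,\rd(r^n)\Big]\\
&=\sum_im_i^+\omega_n\int_0^\infty\big[\varphi_i-\hat\varphi_i\circ T_{\ell_i}\big]\rd(T_{\ell_i}^n)\\
&\ge\sum_im_i^+\omega_n\int_0^{r_1/2}(T_{\ell_i}(r)-r)^p\,\rd(T_{\ell_i}^n).
\end{align*}
By \eqref{RAD} and \eqref{SUM}, $\liminf\cW_t(U\nu_0)^p/\Theta(t)\ge\nu_0(b^\beta)$. The limit is finite, because the first estimate in (b), with $\zeta=0$ and $\zeta'=\nu_0$, gives $\cW_t(U\nu_0)^p=O(\Theta(t))$.
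\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}$(2)$]
Let $W=\cW_t(U\nu_0)$ with $p=\infty$, so that $W\to0$. Note that $\max_r(T_\ell(r)-r)=\ell\max_r(T_1(r)-r)$, and that the maximum is attained at a fixed multiple of $\ell$.

For the lower bound, carry out (a) with a single small piece $S_1$ around a maximum point of $b$. We have $\eta_t[U\nu_0](F_1\le r)\le\mu_0(F_1\le r+(1+\delta)W)$. By \eqref{L3} and \eqref{L4},
$$\ell_1^{n-2}r^2\le(r+(1+\delta)W)^n-r^n,\qquad r\le r_1 .$$
That is, $(1+\delta)W\ge T_{\ell_1}(r)-r$ for all $r\le r_1$.

For the upper bound, use normal exponential coordinates $(y,z)$, with $y\in S$ and $z\perp T_yS$. As $z\to0$ we have $\mu_0=(1+o(1))w(y)\mathcal H^k(\rd y)\rd z$ and, by \eqref{GR} and \eqref{GN}, $U\nu_0\le(\max b+o(1))\Gamma_n(|z|)$, uniformly in $y$. Apply the transport of (b) along the normal geodesics, with $(1-\delta)w(y)$ in place of $w_i^-$. It moves each point by at most $\max_r(T_\ell(r)-r)$, where $\ell=\ell_t((1+C\delta)\max b)$. The remaining distance to $\mu_0$ is again $O(t^{-1})$, which is $o(\ell)$ since $n\ge4$. Let $\delta\to0$.
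\end{proof}

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
Here constants may depend on $\nu$. By Ahlfors regularity, the $r$-neighbourhood $S^r$ satisfies $\mu_0(S^r)\asymp r^n$, and $cr^{-n}1_{S^{r/2}}\le a_{\nu_0}(\cdot,r)\le Cr^{-n}1_{S^r}$. Therefore
$$\cE_{\nu,p}(t)\asymp\big\|r^{n/p}\big((tr)\wedge r^{3-n}\big)\big\|_{L^p((0,D],\rd r/r)}.$$
This is of order $1$ if $n(1-1/p)<3$. In the other cases, split the range at $r=t^{-1/(n-2)}$. The rates then follow from Theorem \ref{T1}.

A bounded increasing $\cE_{\nu,p}$ satisfies the hypothesis of Theorem \ref{T2}. If $n(1-1/p)=3$ and $p<\infty$, then
$$\cE_{\nu,p}(2t)^p-\cE_{\nu,p}(t)^p\le Ct^p\int_0^{Ct^{-1/(n-2)}}r^{n+p-1}\rd r\le C,$$
while $\cE_{\nu,p}(t)^p\asymp\log t$. So the hypothesis holds in this case too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For $\nu=\delta_x$ we have $a_{\nu_0}(\cdot,r)\asymp1_{B(x,r)}/v(x,r)$, so
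$$\cE_{\nu,2}(t)^2\asymp\int_0^D\min\big\{t^2r\,v(x,r),\ r^5/v(x,r)\big\}\,\rd r .$$
By \eqref{VOL}, this is of order $1$ if $d\le3$. For $d\ge4$ let $r_*=(t\varrho^2)^{-1/(d-2)}$. Then $r_*\le t^{-1/d}\le\varrho$, $r_*+\rho_\partial(x)\asymp\varrho$ and $tv(x,r_*)\asymp r_*^2$. Hence
$$\cE_{\nu,2}(t)^2\asymp r_*^{6-d}\varrho^{-2}+\int_{r_*}^D\frac{r^{5-d}}{(r+\varrho)^2}\,\rd r .$$
Evaluating the integral and applying Theorem \ref{T1} finishes the proof.
\end{proof}

\begin{rem}\label{RM}
Ahlfors regularity cannot replace rectifiability in Theorem \ref{T3}(1). Let $k\ge1$, $p>n/(n-3)$ and $A>1$. Choose $\alpha_j\in[1,A]$ with $\alpha_0=1$, $2^{-1/2}\le\alpha_{j+1}/\alpha_j\le2^{1/2}$, and arbitrarily long runs of each of the values $1$ and $A$. Subdivide a fixed interior coordinate cube dyadically. At each step keep either one child of every retained cube, or all children. This can be done so that the number of retained cubes at level $j$ is $N_j\asymp2^{jk}/\alpha_j$. The limit $\nu$ of the uniform distributions on these cubes is Ahlfors $k$-regular. By Theorem \ref{T1},
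$$\W_p(\mu_t^\nu,\mu_0)^p\asymp\sum_{j\ge0}\alpha_j^{-1}2^{-j(n+p)}\big(1\wedge\alpha_j2^{j(n-2)}t^{-1}\big)^p,$$
with constants independent of $A$. When $(\log_2t)/(n-2)$ lies in the middle of a sufficiently long run with value $\alpha$, the sum is of order $\alpha^\beta t^{-1-\beta}$. So for large $A$, the quantity $t^{1+\beta}\W_p(\mu_t^\nu,\mu_0)^p$ has no limit.
\end{rem}

\end{document}
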